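# A fourth quantum phase and atom-trimer continuity in three-component Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three quantum phases have been proposed for an SU(3)-symmetric Fermi gas near a narrow Feshbach resonance, together with a smooth evolution of unpaired atoms into trimers. We show by an expansion around the trimer threshold that there is a fourth phase, a superfluid with two Fermi surfaces. In the dilute limit it occupies $-\epsilon_F/3<E_3<3\epsilon_F$, where $E_3$ is the trimer energy. This phase terminates when the unpaired component is made sufficiently dilute, which lets us derive the atom-trimer continuity along an explicit path without a variational ansatz. In the narrow resonance limit, the Lifshitz transition lies at $R_*k_F=1.609\,(ak_F)^4$, with a coefficient 14.9 times the mean-field value previously regarded as exact. We also prove that the energy per atom is bounded from below for any number of atoms in the zero-range limit.

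## Introduction

Fermions with three internal states can both pair and bind into trimers, which makes them a laboratory analog of quark matter. A zero-range attraction alone leads to the Thomas collapse [1]. Near a narrow Feshbach resonance, the resonance range $R_*$ stabilizes the trimer [2]. A gas with total density $k_F^3/2\pi^2$ and scattering length $a$ then depends only on $1/ak_F$ and $R_*k_F$.

Nishida [3] proposed a phase diagram in this plane with three phases: a fully paired superfluid ($\mathrm{SF}_0$), a superfluid with one unpaired Fermi surface ($\mathrm{SF}_1$), and a trimer Fermi gas (TG). He argued from symmetry that the Fermi surface of $\mathrm{SF}_1$ can turn smoothly from one of atoms into one of trimers, in analogy with the quark-hadron continuity [4].

This picture has remained a conjecture [5]. The continuity is supported by variational calculations for a single impurity [6,7]; see also Refs. [8]. Other work has treated finite temperature diagrammatically [9], or one three-body cluster above an inert Fermi sea [10,11]. Even the absence of collapse was inferred from the three-body problem. Lower bounds on the energy are known for bosons near a narrow resonance [12] and, with linear dependence on particle number, for two-component fermions with point interactions [13]. Neither covers three components.

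Here we obtain four results.

1. The energy is bounded from below linearly in the number of atoms [Eq. (2)].
2. The narrow resonance asymptote of the Lifshitz transition in Ref. [3] must be corrected at leading order [Eq. (8)].
3. There is a fourth phase, $\mathrm{SF}_2$, with two Fermi surfaces [Eq. (14)].
4. The atomic and trimeric regions of $\mathrm{SF}_1$ are connected without a phase transition, along a path that passes through unequal populations [Eqs. (19) and (20)].

The first result is a theorem, proved in the Appendix. The others follow from controlled expansions, in the sense of Ref. [3]. For the last two we assume, as Ref. [3] does, that no cluster of four or more atoms is bound, and we also exclude such a cluster exactly at threshold. The fourth also uses the smoothness of the ordinary two-component BCS-BEC crossover. As in Ref. [3], phases are labeled without regard to residual Kohn-Luttinger pairing [14].

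## Narrow resonance limit

With $\hbar=1$, the Hamiltonian for three fermionic atoms $\boldsymbol\psi$ and three bosonic molecules $\boldsymbol\phi$ is

$$
H=\int\! d^3x\left[-\boldsymbol\psi^\dagger\!\cdot\frac{\nabla^2}{2m}\boldsymbol\psi+\boldsymbol\phi^\dagger\!\cdot\Big(\nu-\frac{\nabla^2}{4m}\Big)\boldsymbol\phi+\frac g2\big\{\boldsymbol\phi^\dagger\!\cdot(\boldsymbol\psi\times\boldsymbol\psi)+\text{H.c.}\big\}\right],\tag{1}
$$

where $g^2=4\pi/m^2R_*$ and $\nu/g^2=-m/4\pi a+m\Lambda/2\pi^2$. The coupling acts on pairs with relative momentum below $\Lambda$ and total momentum below $\Lambda'$. The zero-range limit is $\Lambda\to\infty$ followed by $\Lambda'\to\infty$. We write $\int_{\mathbf p}=\int d^3p/(2\pi)^3$, $\epsilon_p=p^2/2m$, and $\epsilon_F=k_F^2/2m$.

For $a>0$ the dimer energy is $E_2=-\kappa_2^2/m$, where $\kappa_2+R_*\kappa_2^2=1/a$. Otherwise we set $E_2=0$. The Appendix proves that there is a numerical constant $C$ such that, for all $a$, $R_*$, $\Lambda'$ and all sufficiently large $\Lambda$,

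$$
H\ge N\left(\frac{E_2}{2}-\frac{C}{mR_*^2}\right)\quad\text{for every atom number }N.\tag{2}
$$

Widely separated trimers at $1/a=0$ show that the dependence on $N$ and $R_*$ cannot be improved.

A uniform condensate can be rotated so that only $\Delta=g\langle\phi_3\rangle$ is nonzero. Components 1 and 2 are then paired, and the density $n_3$ of component 3 (free or bound) remains conserved. We use this basis throughout. At equal chemical potentials, rotating the condensate to the direction $(1,1,1)$ gives the equal-density state of Ref. [3].

Now take $\eta\equiv a/R_*\to+0$. At the Lifshitz transition we shall find $\Delta\sim1/ma^2$ and $\mu\sim\eta\Delta$. Each fluctuating molecular line costs a factor $g^2m^{3/2}\Delta^{-1/2}\sim\eta$ [15]. Up to relative corrections of this order, the gap and density equations are

$$
\frac{m}{4\pi a}+\frac{2\mu}{g^2}=\int_{\mathbf p}\left(\frac1{2\epsilon_p}-\frac1{2E_p}\right),\qquad \frac{k_F^3}{2\pi^2}=\frac{2\Delta^2}{g^2},\tag{3}
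$$

with $E_p=\sqrt{\epsilon_p^2+\Delta^2}$.

Reference [3] placed the transition at $\mu=0$. However, $\mu$ is divided by $g^2$ in Eq. (3), so a shift of order $g^2$ matters at leading order. The correct condition is $\mu=\Sigma$, where $\Sigma$ is the self-energy of an atom 3 at zero momentum and frequency.

In $\mathrm{SF}_0$ we have $n_3=0$, so only one process contributes at order $g^2$. The atom captures an atom 1 or 2 from a virtual pair, leaving a molecule of momentum $\mathbf p$ and a quasiparticle of momentum $-\mathbf p$. The amplitude is $gv_p$, with $v_p^2=(1-\epsilon_p/E_p)/2$. The intermediate energy is $E_p+\epsilon_p/2+O(\eta\Delta)$, which never vanishes. Summing over the two components gives

$$
\Sigma=-2g^2\int_{\mathbf p}\frac{v_p^2}{E_p+\epsilon_p/2}.\tag{4}
$$

With $\epsilon_p=y\Delta$ and $r=\sqrt{1+y^2}$, the gap equation at $\mu=\Sigma$ becomes

$$
\frac1a=\frac2\pi\sqrt{2m\Delta}\,(I+4J),\tag{5}
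$$

where

$$
I=\frac12\int_0^\infty\! dy\sqrt y\Big(\frac1y-\frac1r\Big)=\frac{\Gamma(3/4)^2}{\sqrt\pi}=0.84721,\qquad
J=\int_0^\infty\! dy\,\frac{\sqrt y\,(r-y)}{r(2r+y)}.\tag{6}
$$

The identity

$$
\frac{r-y}{r(2r+y)}=\Big(\frac1r-\frac1y\Big)+\frac{4}{y(4+3y^2)}-\frac{2}{r(4+3y^2)}
$$

reduces $J$ to three Euler integrals:

$$
J=-2I+\frac{\pi}{3^{1/4}}-\frac I2\,{}_2F_1\!\left(1,\tfrac34;\tfrac32;\tfrac14\right)=0.20454.\tag{7}
$$

Eliminating $\Delta$ with the density equation, we obtain

$$
R_*k_F=\frac{64(I+4J)^4}{\pi^5}(ak_F)^4=1.609\,(ak_F)^4\qquad(R_*k_F\to\infty).\tag{8}
$$

The transition is continuous. The leading grand potential is strictly convex in $\Delta^2$, and the new Fermi sea adds only a term proportional to $(\mu-\Sigma)^{5/2}$, of relative order $\eta^{5/2}$.

Setting $J=0$ recovers the coefficient $2^{10}\pi/\Gamma(1/4)^8=0.1077$ of Ref. [3]. At fixed $R_*k_F$, the correct critical value of $1/ak_F$ is therefore 1.97 times larger. As a check, Eq. (4) also follows from the large-$R_*$ limit of the variational equation (12a) of Ref. [6]. That equation was solved numerically there, but the asymptote was not extracted.

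## Dilute limit

The ground-state trimer reaches the three-atom threshold at $a=a_-$, where $R_*/a_-=-0.0917249$ [3]. At fixed $R_*/a$, the limit $k_F\to0$ compresses everything near this threshold into a point. We resolve it by taking $k_F|a|\to0$ at fixed $E_3/\epsilon_F$.

At threshold, the atom-molecule amplitude $\chi$ of the trimer solves [2,3]

$$
\left(\frac{\sqrt3}{2}p+\frac1{|a_-|}+\frac34R_*p^2\right)\chi(p)=8\pi\int_{\mathbf q}\frac{\chi(q)}{p^2+q^2+\mathbf p\cdot\mathbf q}.\tag{9}
$$

The symmetrized kernel is square integrable and strictly positive, and the first threshold corresponds to its largest eigenvalue. The Perron-Frobenius theorem therefore gives $\chi>0$. Iterating Eq. (9) shows that $\chi(0)$ is finite and nonzero.

The three-atom amplitude is

$$
\Phi(\mathbf p_1,\mathbf p_2,\mathbf p_3)=g\,\frac{\chi(p_1)+\chi(p_2)+\chi(p_3)}{\epsilon_{p_1}+\epsilon_{p_2}+\epsilon_{p_3}},\qquad \mathbf p_1+\mathbf p_2+\mathbf p_3=\mathbf0.\tag{10}
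$$

Its norm converges at small momenta as $\int d^6p/p^4$. The trimer thus remains a compact particle at zero binding energy, a property also exploited for another resonance in Ref. [16].

We normalize the state by $Z+\int_{\mathbf p_1}\int_{\mathbf p_2}\Phi^2=1$, where $Z=3\int_{\mathbf p}\chi^2$ is a universal number between 0 and 1. Since $\partial\nu/\partial(1/a)=-1/mR_*$, the Hellmann-Feynman theorem gives

$$
E_3\simeq-\frac{Z}{mR_*}\left(\frac1a-\frac1{a_-}\right).\tag{11}
$$

The low-energy theory must therefore contain a trimer field $t$ as well as the atoms. With $\hat n_i=\psi_i^\dagger\psi_i$, its Hamiltonian density is

$$
\begin{aligned}
\mathcal H={}&-\boldsymbol\psi^\dagger\!\cdot\frac{\nabla^2}{2m}\boldsymbol\psi+t^\dagger\Big(E_3-\frac{\nabla^2}{6m}\Big)t\\
&+U\sum_{i<j}\hat n_i\hat n_j+U't^\dagger t\sum_i\hat n_i+h\,(t^\dagger\psi_1\psi_2\psi_3+\text{H.c.}).
\end{aligned}\tag{12}
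$$

These are all the four-fermion terms without derivatives that the symmetries allow. Here $U=4\pi a/m$ and $U'=8\pi a_{\rm AT}/3m$, where the atom-trimer scattering length $a_{\rm AT}$ is finite by our assumption on clusters.

A conversion term of this form was introduced as a model in Ref. [17]. In our case its strength is fixed. Equation (12) gives $\Phi=h/\sum_i\epsilon_{p_i}$ at small momenta, and matching to Eq. (10) yields $h=3g\chi(0)>0$.

All three couplings are of order $|a_-|/m$, so Eq. (12) describes a weakly interacting Fermi gas with expansion parameter $k_F|a|$. For $E_3>0$ the trimer is a resonance. Its golden-rule width $h^2m^3E_3^2/24\sqrt3\pi^2$ is smaller than $E_3$ by a factor of order $(k_Fa)^2$, so the expansion applies on both sides of the threshold.

Let a fraction $x$ of the atoms be bound in trimers. The Fermi momenta are then $k_A=(1-x)^{1/3}k_F$ and $k_T=x^{1/3}k_F$. Equating the trimer chemical potential to $3\mu$, with the Hartree shifts included, we find

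$$
\frac{E_3}{\epsilon_F}=3(1-x)^{2/3}-\frac{x^{2/3}}3+\frac{8k_Fa}{\pi}(1-x)-\frac{8k_Fa_{\rm AT}}{3\pi}(1-2x).\tag{13}
$$

The coupling $h$ enters only at second order. The derivative of the first two terms is below $-2$, so the right-hand side decreases strictly for small $k_F|a|$. Hence $x$ grows continuously from 0 to 1 as $E_3$ is lowered through the interval

$$
-\frac13+\frac{8k_Fa_{\rm AT}}{3\pi}<\frac{E_3}{\epsilon_F}<3+\frac{8k_F}{\pi}\Big(a-\frac{a_{\rm AT}}3\Big).\tag{14}
$$

It remains to decide whether two Fermi surfaces survive superfluidity. Because $U<0$, atoms 1 and 2 pair whenever $k_A>0$, with a gap $\Delta=|U\langle\psi_1\psi_2\rangle|$. The same condensate mixes $\psi_3$ and $t$ with an amplitude $V=|h\langle\psi_1\psi_2\rangle|$. Up to relative corrections of order $k_F|a|$,

$$
V=\frac{h}{|U|}\Delta,\qquad \ln\frac{\epsilon_{k_A}}{\Delta}=\frac{\pi}{2k_A|a|}.\tag{15}
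$$

For later use we allow $\mu_1=\mu_2\ge\mu_3$ and define $\delta=E_3-2\mu_1$, absorbing the Hartree shifts. The unpaired fermions form two bands,

$$
E_\pm(k)=\frac{\xi_A+\xi_T}2\pm\sqrt{\frac{(\xi_A-\xi_T)^2}4+V^2},\qquad \xi_A=\epsilon_k-\mu_3,\quad\xi_T=\frac{\epsilon_k}3+\delta-\mu_3.\tag{16}
$$

Such bands, and their classification by the number of Fermi surfaces, are known from resonant Bose-Fermi mixtures [18].

The mixing feeds back into the gap equation through $\langle t^\dagger\psi_3\rangle$, which replaces $U$ by $U-h^2\Pi$ with

$$
\Pi=\int_{\mathbf k}\frac{\theta(E_+)\theta(-E_-)}{E_+-E_-}\le\frac{3\ln3}{2}\,\frac{mk_{\rm out}}{2\pi^2}.\tag{17}
$$

Here $k_{\rm out}$ is the Fermi momentum of the lower band. The bound holds because $\int d\epsilon_k/(E_+-E_-)$, taken between the two roots of $\xi_A\xi_T=V^2$, equals $(3/2)\ln3$ for all $V$ and $\delta$. The feedback is thus uniformly of relative order $k_F|a|$, and Eq. (15) stands.

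Both bands increase with $k$. There are two Fermi surfaces precisely when $E_+(0)<0$, that is, when

$$
\mu_3>0\quad\text{and}\quad\mu_3(\mu_3-\delta)>V^2.\tag{18}
$$

At equal chemical potentials this reads $k_Ak_T>2\sqrt3\,mV$. By Eq. (15), $V$ is exponentially small, and it vanishes faster than any power of $k_A$ as $x\to1$. The condition therefore holds throughout the interval (14), apart from an exponentially small shift of its upper end. This is the phase $\mathrm{SF}_2$.

The only other $s$-wave instability is atom-trimer pairing, which requires $a_{\rm AT}<0$ and $k_A=k_T$ to exponential accuracy. It could affect only an exponentially narrow interval around $x=1/2$. The existence of $\mathrm{SF}_2$ does not depend on the sign of $a_{\rm AT}$.

The model of Ref. [3] contains overlapping atom and trimer seas and gives the same leading lower boundary, $E_3=-\epsilon_F/3$. There, however, the trimers first appear at $E_3=0$, and the overlap was interpreted as a crossover whose edges mixing could remove. Equation (18) shows that mixing does not remove them in the dilute limit. Equation (13) shows that a fraction $27/28$ of the atoms is already in trimers at $E_3=0$.

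The leading upper boundary agrees with the criterion of Ref. [11] that a three-body pole crosses $3\epsilon_F$. It was interpreted there as a transition from Cooper pairs to Cooper triples. We find that pairing persists beyond it, because the trimers are fermions and fill their band gradually.

## Phase diagram

The leading boundaries for equal densities are collected below.

| Limit | Transition | Location |
|---|---|---|
| $R_*k_F\to\infty$ | $\mathrm{SF}_1$–$\mathrm{SF}_0$ | $R_*k_F=1.609\,(ak_F)^4$ |
| dilute, $a<0$ | $\mathrm{SF}_1$–$\mathrm{SF}_2$ | $E_3=3\epsilon_F$ |
| dilute, $a<0$ | $\mathrm{SF}_2$–TG | $E_3=-\epsilon_F/3$ |
| dilute, $a>0$ | TG–$\mathrm{SF}_1$ | $E_3+\epsilon_F/3=3E_2/2$ (Ref. [3]) |
| dilute, $a>0$ | $\mathrm{SF}_1$–$\mathrm{SF}_0$ | $R_*/a=0.359011$ (Ref. [3]) |

The two ends of the boundary of TG are different kinds of transition. For $a>0$, dimers condense, and the order parameter grows as a square root. For $a<0$, atomic Fermi seas appear with $k_A\propto(E_3-E_{3c})^{1/2}$, where $E_{3c}$ is the lower end of the interval (14). The gap then has an essential singularity, $\ln\Delta\propto-(E_3-E_{3c})^{-1/2}$.

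A line joining these ends must therefore contain a multicritical point or a first-order segment. The simplest possibility is that the new Lifshitz line ends on it, although this region lies outside our expansions.

We now derive the atom-trimer continuity by going around $\mathrm{SF}_2$. A difference $\mu_1-\mu_3>0$ acts like a field applied along the magnetization of a ferromagnet. It selects the direction of the condensate and preserves the unbroken $\mathrm{SU}(2)\times\mathrm U(1)$ symmetry. We use it to vary $\epsilon_3\equiv(6\pi^2n_3)^{2/3}/2m$.

At the onset of the second Fermi surface we have $\mu_3(\mu_3-\delta)=V^2$. The roots of $\xi_A\xi_T=V^2$ are then $\epsilon_k=0$ and

$$
\epsilon_3=4\mu_3-3\delta=\mu_3+\frac{3V^2}{\mu_3}\ge2\sqrt3\,V.
$$

Solving for $\delta$, we find that two Fermi surfaces exist only for $\delta_-<\delta<\delta_+$, where

$$
\delta_\pm=\frac13\left(\epsilon_3\pm2\sqrt{\epsilon_3^2-12V^2}\right).\tag{19}
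$$

**The two Lifshitz transitions merge and disappear at the nonzero density given by $\epsilon_3=2\sqrt3\,V$.** At such densities $\Pi$ is exponentially small, and $\Delta$ takes its two-component value $(2/e)^{7/3}\epsilon_{k_A}e^{-\pi/2k_A|a|}$ [19], with $k_A$ the Fermi momentum of the paired atoms.

Equation (16) remains accurate on this small energy scale. The remaining self-energies shift $\delta$ and $\mu_3$, and they change the masses and residues by relative amounts of order $(k_Fa)^2$. Phase space limits the damping at energy $V$ to $O(V^2/\epsilon_F)\ll V$.

For $0<\epsilon_3<2\sqrt3\,V$ there is one Fermi surface for every $\delta$. Its trimer weight $w_T$ and effective mass $m^*$ are

$$
w_T=\frac12\left[1+\frac{2\epsilon_3/3-\delta}{\sqrt{(2\epsilon_3/3-\delta)^2+4V^2}}\right],\qquad\frac{m}{m^*}=1-\frac23w_T.\tag{20}
$$

Because $h\ne0$, the mass changes analytically from $m$ to $3m$. The limit $\epsilon_3\to0$ gives a controlled form of the impurity crossover found variationally in Refs. [6,7].

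The following path, with $R_*k_F\ll1$ throughout, connects the two regions of $\mathrm{SF}_1$.

1. Start in the atomic region with equal chemical potentials, for example at $E_3=4\epsilon_F$. Lower $n_3$ at fixed $n_1=n_2$ until $\epsilon_3<2\sqrt3\,V$. Since $\delta>\mu_3$, the upper band stays empty.

2. Increase $1/a$ through $\delta=0$. By Eqs. (19) and (20), the Fermi surface becomes one of trimers without a transition.

3. Increase $1/a$ further, so that components 1 and 2 undergo the BCS-BEC crossover. The compact trimers couple to them only through terms suppressed by powers of $R_*k_F$, and $\mu_3\simeq E_3-2\mu_1$. Their Fermi pressure prevents phase separation, since its contribution to $\partial\mu_3/\partial n_3$ grows as $n_3^{-1/3}$ at small $n_3$.

In the last step, component 3 could also be carried by an atom or by a dimer. The atom lies higher because $E_3<2\mu_1$. The dimer costs $\mu_1$ by SU(3) symmetry, so it is absent while $\mu_3<\mu_1$.

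On the BEC side $2\mu_1\simeq E_2$, and $\mu_3$ first returns to $\mu_1$ at $E_3\simeq3E_2/2$. We stop there. The chemical potentials are equal again and $n_3>0$, so the end point lies in the trimeric region of $\mathrm{SF}_1$. The condensate, the unbroken symmetry, and a single Fermi surface persist along the whole path.

## Summary and discussion

We have shown that a narrow Feshbach resonance prevents the collapse of any number of three-component fermions. We corrected the leading asymptote of the Lifshitz transition and found that the phase diagram contains at least four phases. The expansion that reveals the fourth phase also locates its end point, and thereby establishes the atom-trimer continuity at a nonzero density of unpaired fermions.

Several questions remain open. Equation (2) does not exclude larger clusters, nor does it prove that the energy converges as the cutoffs are removed. The universal numbers $Z$ and $h/U$ are determined by Eq. (9), and $a_{\rm AT}/R_*$ by a four-body problem, but we have not evaluated them. Finally, our path uses unequal populations. A path within the equal-density plane would have to cross its strongly coupled interior, where we have no small parameter.

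## Appendix: Proof of the lower bound

We complete a square and use an anticommutator of composite fermionic operators, a device employed for other fermion systems in Refs. [20,21]. Applied to the whole coupling, it would leave a logarithmic divergence. We therefore treat fast molecules separately.

Set $2m=1$ and measure momenta in a unit $\kappa$, so that $g^2=16\pi/\kappa R_*$. We shall choose $\kappa$ such that $g$ is small and $H+N\ge0$. Let $n^\psi_{\mathbf q}$ and $n^\phi_{\mathbf P}$ be the momentum densities, $N=N_\psi+2N_\phi$, and $K_\phi=\int_{\mathbf P}P^2n^\phi_{\mathbf P}/2$. Inequalities refer to expectation values in an arbitrary state $\Psi$ of finite particle number and kinetic energy. All constants are independent of $N$, $a$, $g\le1$, and the cutoffs.

For $\mathbf X_{\mathbf p}=\int_{\mathbf q}u(\mathbf p,\mathbf q)\,\boldsymbol\phi_{\mathbf p+\mathbf q}\times\boldsymbol\psi^\dagger_{\mathbf q}$ with real $u$, the quartic terms cancel in the anticommutator:

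$$
\mathbf X_{\mathbf p}^\dagger\!\cdot\mathbf X_{\mathbf p}+\mathbf X_{\mathbf p}\!\cdot\mathbf X_{\mathbf p}^\dagger=2\int_{\mathbf q}u^2\,\big(n^\psi_{\mathbf q}+n^\phi_{\mathbf p+\mathbf q}\big).\tag{A1}
$$

Each term on the left is nonnegative, and hence bounded by the right-hand side.

**Slow molecules.** For $n\ge1$ let $K_n=2^n$, $\rho_n=(n+6)^4$, and $M_n=K_n/\rho_n$, which increases with $n$. A pair $(\mathbf p,\mathbf q)$ belongs to shell $n$ if $n$ is the smallest index with $p,q<K_n$. Put $s(\mathbf p,\mathbf q)=1$ if the pair is within the cutoffs and $|\mathbf p+\mathbf q|<M_n$, and $s=0$ otherwise. Let $H_f$ be the coupling of the remaining pairs.

Define $w(p)=(1+p)/\ln^2(2+p)\ge1$ and $A_p=p^2+1-cg^2w(p)$, with $c$ fixed below. We take $g$ small enough that $A_p\ge(p^2+1)/2$ and $|\nabla A_p|\le2p+1$. Set

$$
\mathbf T_{\mathbf p}=\frac g2\int_{\mathbf q}s\,\boldsymbol\phi_{\mathbf p+\mathbf q}\times\boldsymbol\psi^\dagger_{\mathbf q},\qquad
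\mathbf Q_{\mathbf p}=\boldsymbol\psi_{\mathbf p}+\frac{\mathbf T_{\mathbf p}}{A_p},\qquad
S=\int_{\mathbf p}\left(A_p\mathbf Q_{\mathbf p}^\dagger\!\cdot\mathbf Q_{\mathbf p}+\frac{\mathbf T_{\mathbf p}\!\cdot\mathbf T_{\mathbf p}^\dagger}{A_p}\right)\ge0.
$$

The cross terms in $S$ reproduce the coupling of the pairs with $s=1$. Equation (A1) then gives the identity

$$
H+N=S+K_\phi+H_f+cg^2\!\int_{\mathbf q}w\,n^\psi_{\mathbf q}+(2+\nu)N_\phi-\frac{g^2}2\int_{\mathbf p}\int_{\mathbf q}\frac{s}{A_p}\big(n^\psi_{\mathbf q}+n^\phi_{\mathbf p+\mathbf q}\big).
$$

At fixed $\mathbf q$, the condition $s=1$ confines $\mathbf p$ to a ball around $-\mathbf q$ of radius $M_n$, with $K_n$ comparable to $1+q$. Hence $\frac12\int_{\mathbf p}s/A_p\le c_0w(q)$, with $c_0$ independent of $c$.

At fixed $\mathbf p+\mathbf q$, the momentum $\mathbf p$ lies in a ball of radius $\Lambda$. The integral of $1/(p^2+1)$ over such a ball is largest when it is centered at the origin, and $\int_{\mathbf p}w/(p^2+1)^2$ converges. Hence $\int_{\mathbf p}s/A_p\le(\Lambda-\arctan\Lambda)/2\pi^2+Ccg^2$.

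The term linear in $\Lambda$ cancels against $\nu$. For $\Lambda\ge g^{-2}$ we obtain

$$
H+N\ge S+K_\phi+H_f+(c-c_0)g^2N_\psi+[\gamma-C(1+c)g^4]N_\phi,\qquad\gamma=2+\frac{g^2}{8\pi}\Big(1-\frac1a\Big).\tag{A2}
$$

We show below that

$$
|H_f|\le c_1g\sqrt{K_\phi D},\qquad D\equiv S+K_\phi+N_\psi+g^2N_\phi,\tag{A3}
$$

with $c_1$ independent of $c$. This implies $|H_f|\le K_\phi/2+c_1^2g^2D/2$. With $c=c_0+c_1^2/2$, Eq. (A2) then gives $H+N\ge0$ whenever $g$ is small and $\gamma/g^4$ is large.

In the original units, these conditions require $\kappa R_*$ and $(\kappa R_*)^2+\kappa R_*-R_*/a$ to exceed fixed constants. Both hold for $\kappa^2=m|E_2|+2C/R_*^2$ with $C$ large enough. The resulting bound $H\ge-\kappa^2N/2m$ is Eq. (2).

**Fast molecules.** It remains to prove Eq. (A3). For a field $\mathbf X(\mathbf x)$ write $\|\mathbf X\|^2=\sum_j\int d^3x\,\|X_j(\mathbf x)\Psi\|^2$. Let $\boldsymbol\psi_\alpha(\mathbf x)$ contain only the momenta in a set $\alpha$. By Fermi statistics, its components have operator norm at most $C|\alpha|^{1/2}$. Applying Eq. (A1) to $\boldsymbol\psi=\mathbf Q-\mathbf T/A$ gives

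$$
\int_{p>L}n^\psi_{\mathbf p}\le\frac{CD}{L}\qquad(L\ge1).\tag{A4}
$$

Fix a shell and drop its index. Its contribution to $H_f$ is $(g/2)\int d^3x\,\boldsymbol\phi_>^\dagger\cdot\mathbf B_{\rm sh}+\text{H.c.}$ Here $\mathbf B_{\rm sh}$ is the part of $\boldsymbol\psi\times\boldsymbol\psi$ in the shell, and $\boldsymbol\phi_>$ contains the momenta $M\le P<\Lambda'$. Thus $\|\boldsymbol\phi_>\|^2\le2K_\phi/M^2$.

Only shells with $M<\Lambda'$ occur, so for large $\Lambda$ the relative cutoff plays no role below. The finitely many shells with $M<2$ satisfy Eq. (A3), because $\|\mathbf B_{\rm sh}\|^2\le CN_\psi$.

In any other shell, consider first the pairs in which one momentum is below $M$. By Eq. (A4), their part of $\mathbf B_{\rm sh}$ has norm at most $CM^{3/2}(D/K)^{1/2}$. It contributes at most $Cg\sqrt{K_\phi D}\,\rho^{-1/2}$, which is summable over shells.

For the other pairs, divide the regions $M\le p<K/2$ and $K/2\le p<K$ into cells, using an inversion-symmetric cubic grid of spacing $M/2$. This produces at most $C\rho^6$ terms $\mathbf B=\boldsymbol\psi_\beta\times\boldsymbol\psi_\alpha$. Those with $\beta=-\alpha$ have total momentum below $M$ and do not couple to $\boldsymbol\phi_>$.

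Let $\lesssim$ denote an inequality up to a constant times a fixed power of $\rho$. It suffices to prove

$$
\|\mathbf B\|^2\lesssim K^{3/2}D\qquad(\beta\ne-\alpha).\tag{A5}
$$

The contribution of these terms is then $\lesssim g\sqrt{K_\phi D}\,K^{-1/4}$, which is again summable.

Let $\boldsymbol\phi_<$ contain the momenta $P<M/2$. For any cell define

$$
\boldsymbol\zeta_\alpha(\mathbf x)=\int_{\mathbf q\in-\alpha}\frac{e^{-i\mathbf q\cdot\mathbf x}\boldsymbol\psi^\dagger_{\mathbf q}}{2A_q},\qquad
\mathbf Y_\alpha=\boldsymbol\psi_\alpha+g\boldsymbol\phi_<\times\boldsymbol\zeta_\alpha,\qquad
\mathbf W_\alpha=g\boldsymbol\phi_<^\dagger\times\boldsymbol\psi_\alpha.
$$

With $\mathbf P=\mathbf p+\mathbf q$ and $1_\alpha$ the indicator function of $\alpha$, their Fourier components are

$$
\begin{aligned}
\mathbf Y_{\alpha,\mathbf p}&=1_\alpha(\mathbf p)\mathbf Q_{\mathbf p}+\frac g2\int_{\mathbf q}u\,\boldsymbol\phi_{\mathbf P}\times\boldsymbol\psi_{\mathbf q}^\dagger,&
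u&=\frac{1_\alpha(-\mathbf q)\,\theta(M/2-P)}{A_q}-\frac{1_\alpha(\mathbf p)\,s}{A_p},\\
\mathbf W_{\alpha,-\mathbf p}&=2\,1_\alpha(-\mathbf p)\mathbf T^\dagger_{\mathbf p}+g\int_{\mathbf q}u'\,\boldsymbol\phi^\dagger_{\mathbf P}\times\boldsymbol\psi_{\mathbf q},&
u'&=1_\alpha(\mathbf q)\,\theta(M/2-P)-1_\alpha(-\mathbf p)\,s.
\end{aligned}
$$

Both kernels vanish unless $M/2\le p,q\le2K$. Thus $\int_{\mathbf p}u'^2\lesssim K^3$ at fixed $\mathbf q$.

For $P<M/\rho$, both $\theta$ and $s$ equal one wherever their indicator functions are nonzero. Then $u'$ is supported in a layer of thickness $P$ around the boundary of the cell, so $\int_{\mathbf q}u'^2\lesssim K^2P$ at fixed $\mathbf P$. For larger $P$ the same bound follows from the volume of the support. Since $|1/A_p-1/A_q|\lesssim P/K^3$, both bounds also hold for $K^4u^2$.

The terms containing $\mathbf Q$ and $\mathbf T^\dagger$ are controlled by $S$. For the others we use Eqs. (A1) and (A4), together with $g^2P\le g^2+P^2$. The result is

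$$
\|\mathbf Y_\alpha\|^2\lesssim\frac D{K^2},\qquad\|\mathbf W_\alpha\|^2\lesssim K^2D.\tag{A6}
$$

Now insert $\boldsymbol\psi_\alpha=\mathbf Y_\alpha-g\boldsymbol\phi_<\times\boldsymbol\zeta_\alpha$ into one factor of $\|\mathbf B\|^2$, and move $\boldsymbol\phi_<$ onto the other factor. The Cauchy-Schwarz inequality gives

$$
\|\mathbf B\|^2\lesssim K^{3/2}\|\mathbf B\|\,\|\mathbf Y_\alpha\|+\max_{i,l}\|g\phi^\dagger_{<,l}B_i\|\;\max_{j,k}\|\psi_{\beta,j}\zeta_{\alpha,k}\|.\tag{A7}
$$

The cells $\beta$ and $-\alpha$ are disjoint, so $\psi_\beta$ and $\zeta_\alpha$ anticommute. The operator norm of $\zeta_\alpha$ is $\lesssim K^{-1/2}$. With Eq. (A4), the last factor is therefore $\lesssim\sqrt D/K$.

For the remaining factor put $\tau_{ljk}=g\phi^\dagger_{<,l}\psi_{\beta,j}\psi_{\alpha,k}$. For cyclic $(i,j,k)$,

$$
g\phi^\dagger_{<,l}B_i=\tau_{ljk}-\tau_{lkj}=(\tau_{ljk}-\tau_{jlk})+(\tau_{jlk}-\tau_{klj})+(\tau_{klj}-\tau_{lkj}).
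$$

Each bracket either vanishes or is, up to sign, a component of $\boldsymbol\psi_\alpha$ times one of $\mathbf W_\beta$, or the same with $\alpha$ and $\beta$ exchanged. By Eq. (A6), its norm is $\lesssim K^{5/2}\sqrt D$.

Equation (A7) thus becomes $\|\mathbf B\|^2\lesssim\sqrt{KD}\,\|\mathbf B\|+K^{3/2}D$. This implies Eq. (A5) and completes the proof.

## References

[1] L. H. Thomas, Phys. Rev. **47**, 903 (1935).

[2] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[3] Y. Nishida, Phys. Rev. Lett. **109**, 240401 (2012), arXiv:1207.6971.

[4] T. Schäfer and F. Wilczek, Phys. Rev. Lett. **82**, 3956 (1999).

[5] P. Naidon and S. Endo, Rep. Prog. Phys. **80**, 056001 (2017).

[6] Y. Nishida, Phys. Rev. Lett. **114**, 115302 (2015), arXiv:1412.5280.

[7] W. Yi and X. Cui, arXiv:1503.04966.

[8] M. Pierce, X. Leyronas, and F. Chevy, arXiv:1903.01108; R. Alhyder, X. Leyronas, and F. Chevy, arXiv:2004.12759.

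[9] H. Tajima and P. Naidon, New J. Phys. **21**, 073051 (2019).

[10] P. Niemann and H.-W. Hammer, Phys. Rev. A **86**, 013628 (2012).

[11] H. Tajima, S. Tsutsui, T. M. Doi, and K. Iida, arXiv:2107.13232.

[12] L. Pricoupenko, Phys. Rev. Lett. **110**, 180402 (2013).

[13] Y. Goto, arXiv:2612.22150.

[14] W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).

[15] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

[16] Y. Nishida, D. T. Son, and S. Tan, arXiv:0711.1562.

[17] H. Tajima, S. Tsutsui, T. M. Doi, and K. Iida, arXiv:2012.03627, Supplemental Material.

[18] S. Powell, S. Sachdev, and H. P. Büchler, Phys. Rev. B **72**, 024534 (2005).

[19] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).

[20] M. B. Hastings, arXiv:2205.12325.

[21] E. L. Giacomelli, C. Hainzl, P. T. Nam, and R. Seiringer, arXiv:2505.22340.
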